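# The vertex-cut-tree of stable Galton–Watson trees, by contraction of edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cut a tree at its internal vertices, at rates proportional to their degrees, and record the genealogy of the pieces in a cut-tree. Dieuleveut proved that a conditioned Galton–Watson tree with offspring law attracted to a stable law of index $\alpha\in(1,2)$ converges, jointly with its cut-tree, to the stable tree and its cut-tree, and that the latter is again a stable tree. We give a short proof based on one observation. If, at each cut, one of the removed edges is contracted instead of deleted, then the genealogy of the pieces has exactly the law of the initial tree. The proof does not need the regularity assumption originally made on the offspring law. It also extends to the finite variance case and to the Gromov–Hausdorff–Prokhorov topology.

## 1. Introduction and main result

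Meir and Moon [14] asked how many random cuts are needed to isolate the root of a random tree. For conditioned Galton–Watson trees with finite variance, Janson [12] found that the limit law is that of the height of a typical point of the Brownian tree. Bertoin and Miermont [4] extended this to the whole genealogy of the cuts: the rescaled cut-tree converges to a Brownian tree. Dieuleveut [7] proved the stable counterpart, in which the limiting cuts are those of Miermont's fragmentation at nodes [16]. One branch of the limiting cut-tree had been described by Abraham and Delmas [1].

To our knowledge, the proof in [7] is the only one available. It has three substantial parts:

- The cutting rates along paths are shown to converge, through a joint limit for the Łukasiewicz paths of the tree and of its mirror image.
- Late cuts are controlled by a spinal decomposition, local limit theorems and a local large deviation bound. This part requires an extra hypothesis on the offspring law.
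- The law of the limit is identified by comparing two self-similar fragmentations, whose characteristics were computed in [15, 16].

For some other models, exact discrete identities are known. Addario-Berry, Broutin and Holmgren [2] found one for Cayley trees. Broutin and Wang [5] showed that a suitable cut-tree of a $\mathbf p$-tree is a $\mathbf p$-tree, and passed to the limit. We borrow this strategy, but their identity does not cover the trees considered here. He and Winkel [11] obtained a Markov branching property for cut-trees of trees conditioned on their number of leaves. They point out that it fails when the number of vertices is fixed, because the component of the root is biased by its number of leaves.

We remove this bias by contracting one edge at each cut. The resulting identity in law, Proposition 2.1, does the work of all three parts above. It shows that two typical points are separated at a vertex of large degree, it bounds the number of late cuts, and it identifies the limit.

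We first define the two cut-trees, and then state the results in Section 1.3.

### 1.1. Vertex-fragmentation of a discrete tree

Discrete trees are finite, rooted and plane, and $\deg v$ is the number of children of $v$. An edge $e$ joins a parent $e^-$ to a child $e^+$, and is called a *child edge* of $e^-$. We write $[\![u,v]\!]$ for the path between $u$ and $v$, and $u\wedge v$ for their most recent common ancestor.

Fix a tree $T$ and a time scale $a>0$. Each internal vertex $v$ is marked once, at an independent exponential time of rate $\deg v/a$, and its child edges are then deleted. The *block* $B_e(t)$ is the set of edges in the component of $e$ at time $t$. It is empty once $e$ has disappeared. A mark at $v$ *hits* the block that contained the child edges of $v$ just before the mark.

The cut-tree $\mathrm{Cut_v}(T)$ has the nonempty blocks as internal nodes and the edges of $T$ as leaves. Its root, denoted by $0$, is the set of all edges. When a block is hit, its children are the deleted edges and the blocks into which the remaining edges split. We give $\mathrm{Cut_v}(T)$ its graph distance $\delta_T$ and the uniform measure on its leaves. Its law does not depend on $a$.

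### 1.2. Fragmentation and cut-tree of the stable tree

Fix $\alpha\in(1,2)$. Let $X$ be the normalized excursion of the spectrally positive Lévy process with Laplace exponent $\lambda^\alpha$. Its height process $H$ is continuous on $[0,1]$ and positive on $(0,1)$. The stable tree $(\mathcal T,d)$ is the quotient of $[0,1]$ by the pseudo-distance $H_u+H_{u'}-2\min_{[u,u']}H$. Let $p$ be the projection, $\rho=p(0)$ the root, and $\mu$ the image of Lebesgue measure. Then $\mathcal T$ is a compact $\mathbb R$-tree, and $\mu$ is diffuse, has full support and is carried by the leaves [9].

Each of the countably many branching points $b$ has a width
$$L(b)=\lim_{\varepsilon\to0}\varepsilon^{-1}\mu\{x: b\in[\![\rho,x]\!],\ d(b,x)<\varepsilon\}.$$
Given $\mathcal T$, mark and remove each $b$ at an independent exponential time of rate $L(b)$. (These are the first atoms of the Poisson processes used in [7]; later atoms have no effect.) Let $\mu_x(t)$ be the mass of the component of $x$ at time $t$. Let $\tau(x,y)$ be the infimum of the times of the marks on $[\![x,y]\!]$. Two points are connected as long as the path between them is unmarked, so
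$$\ell_x(t):=\int_0^t\mu_x(s)\,ds=\int_{\mathcal T}\min(\tau(x,y),t)\,\mu(dy),\qquad t\in[0,\infty].\tag{1}$$
Add a point $0$, and define a symmetric function $\delta$ by $\delta(0,0)=0$ and
$$\delta(0,x)=\ell_x(\infty),\qquad \delta(x,y)=\int_{\tau(x,y)}^\infty\big(\mu_x(s)+\mu_y(s)\big)\,ds.\tag{2}$$

Let $\mathbb M$ be the Polish space of pointed metric probability spaces, with the Gromov–Prokhorov topology. The *distance matrix* of such a space lists the mutual distances of the distinguished point and an i.i.d. sample. Convergence in distribution in $\mathbb M$ is equivalent to finite-dimensional convergence of distance matrices [10, 13].

Let $\xi(0)=0$, and let $\xi(1),\xi(2),\dots$ be i.i.d. with law $\mu$. The cut-tree $\mathrm{Cut_v}(\mathcal T)$ is the element of $\mathbb M$ whose distance matrix has, given $\mathcal T$ and the marks, the law of
$$D^{\rm cut}=\big(\delta(\xi(i),\xi(j))\big)_{i,j\ge0}.$$
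Its existence will follow from the proof.

### 1.3. Main results

Let $\nu$ be a critical aperiodic offspring law. Let $\mathcal T_n$ be a $\nu$-Galton–Watson tree conditioned to have $n$ edges, with its graph distance $d_n$ and the uniform measure on its non-root vertices. If $\nu$ is in the domain of attraction of a stable law of index $\alpha$, then by [8] there is a sequence $(a_n)$ such that
$$\frac{a_n}{n}\mathcal T_n\xrightarrow{(d)}\mathcal T\quad\text{in }\mathbb M.\tag{3}$$

**Theorem 1.1.** *Suppose that $\nu$ is in the domain of attraction of a stable law of index $\alpha\in(1,2)$, and let $(a_n)$ satisfy (3). Then*
$$\Big(\frac{a_n}{n}\mathcal T_n,\ \frac{a_n}{n}\mathrm{Cut_v}(\mathcal T_n)\Big)\xrightarrow{(d)}\big(\mathcal T,\mathrm{Cut_v}(\mathcal T)\big)\quad\text{in }\mathbb M\times\mathbb M,$$
*and $\mathrm{Cut_v}(\mathcal T)$ has the law of $\mathcal T$.*

This is Theorem 1.3 of [7], without the assumption $\sup_{r\ge1} r^2\nu(r)/\sum_{k>r}k\nu(k)<\infty$ made there.

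The method gives two complements. Let $\mathcal T^{\rm br}$ be the tree coded by twice the normalized Brownian excursion. Define $\mathrm{Cut}(\mathcal T^{\rm br})$ by (1) and (2), with marks forming a Poisson process of intensity $dt\otimes\text{length}$. By [4], this tree exists and has the law of $\mathcal T^{\rm br}$. The first complement is Theorem 1.4 of [7].

**Theorem 1.2.** *If $\nu$ has variance $\sigma^2\in(0,\infty)$, then*
$$\Big(\frac{\sigma}{\sqrt n}\mathcal T_n,\ \frac{\sigma+1/\sigma}{\sqrt n}\mathrm{Cut_v}(\mathcal T_n)\Big)\xrightarrow{(d)}\big(\mathcal T^{\rm br},\mathrm{Cut}(\mathcal T^{\rm br})\big)\quad\text{in }\mathbb M\times\mathbb M.$$

The second answers a question left open in [7] and [11].

**Theorem 1.3.** *Both convergences hold for the Gromov–Hausdorff–Prokhorov topology.*

Section 2 contains the discrete identity and the two standard results on the coding of trees that we use. Theorem 1.1 is proved in Section 3. Sections 4 and 5 treat the complements, and are not needed for Theorem 1.1.

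## 2. Preliminary results

### 2.1. A modified fragmentation

Keep the tree $T$ and its marks. Independently for each internal vertex, choose one of its child edges uniformly at random. In the *modified fragmentation*, when a vertex is marked, its chosen edge $e$ is contracted and its other child edges are deleted. The contraction puts $e^+$, with its current descendants, in the place of $e^-$. Unmarked vertices keep their child edges, in the same order. The components are plane trees, and by lack of memory they evolve independently according to the same rule.

We record the genealogy in a plane tree $T^*$, defined recursively. If $T$ has no edge, then $T^*=T$. Otherwise, let $v$ be the first marked vertex and $g_1,\dots,g_k$ its child edges. The first step leaves $k$ components $F_1,\dots,F_k$, where $F_i$ contains $g_i^+$. The tree $T^*$ has root $v$, with child edges $g_1,\dots,g_k$, and $F_i^*$ is grafted at the end of $g_i$.

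Thus $T^*$ has the same edges and internal vertices as $T$, and each internal vertex has the same child edges in both trees.

**Proposition 2.1.** *The plane trees $\mathcal T_n^*$ and $\mathcal T_n$ have the same law.*

*Proof.* The probability $\mathbb P(\mathcal T_n=T)$ depends only on the multiset of degrees of $T$, which is also that of $T^*$. It is therefore enough to show that, for every plane tree $S$,
$$\sum_T\mathbb P(T^*=S)=1.$$
We use induction on the number $n$ of edges of $S$, the case $n=0$ being clear. Let $S_1,\dots,S_k$ be the subtrees at the children of the root of $S$.

Consider the pairs $(T,e)$ where $T$ has $n$ edges and $\deg e^-=k$. Contracting $e$ and deleting the other child edges of $e^-$ gives a sequence $(F_1,\dots,F_k)$ of trees with $n$ vertices in total. It also gives a distinguished vertex $u$, the image of $e$.

This map is a bijection onto all such sequences with a distinguished vertex. To invert it, suppose that $u\in F_j$, and let $G$ be the subtree formed by $u$ and its descendants. In $F_j$, replace $G$ by a new vertex carrying the subtrees $F_1,\dots,F_{j-1},G,F_{j+1},\dots,F_k$, and let $e$ be its $j$th child edge.

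Each sequence $(F_1,\dots,F_k)$ thus comes from exactly $n$ pairs. Since the first contracted edge is uniform among the $n$ edges of $T$,
$$\sum_T\mathbb P(T^*=S)=\frac1n\sum_{(T,e)}\prod_{i=1}^k\mathbb P(F_i^*=S_i)=\prod_{i=1}^k\sum_F\mathbb P(F^*=S_i)=1.\qquad\square$$

The insertion used to invert the map is of the kind introduced by Rémy [17] for binary trees.

We now express distances through numbers of cuts. In the original fragmentation, let
$$\tau(e,f)=\inf\{t:f\notin B_e(t)\}.$$
This is the time of the first mark on $[\![e^-,f^-]\!]$. Let $N_e(t)$ be the number of marks in $[0,t]$ that hit the block of $e$, and let $\bar N_e(t)=N_e(\infty)-N_e(t)$. Define $B^*_e$, $\tau^*$, $N^*_e$ and $\bar N^*_e$ in the same way for the modified fragmentation. Let $d^*$ be the graph distance of $T^*$ and $\rho^*$ its root.

**Lemma 2.2.** *Let $e,f$ be edges of $T$, and write $\tau=\tau(e,f)$ and $\tau^*=\tau^*(e,f)$.*

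*(i) We have $\delta_T(0,e)=N_e(\infty)$. If $e\ne f$, then $\delta_T(e,f)=\bar N_e(\tau)+\bar N_f(\tau)+2$.*

*(ii) We have $d^*(\rho^*,e^-)=N_e^*(\infty)-1$ and $d^*(e^-,f^-)=\bar N^*_e(\tau^*)+\bar N^*_f(\tau^*)$. The vertex marked at time $\tau^*$ is the most recent common ancestor of $e^-$ and $f^-$ in $T^*$.*

*(iii) For all $t$, we have $\bar N_e(t)\le\bar N_e^*(t)$.*

*Proof.* (i) The strict ancestors of the leaf $e$ are its successive blocks, one for each hit. The last block shared with $f$ is the one hit at time $\tau$.

(ii) By construction, the path from $\rho^*$ to $e^-$ lists in chronological order the vertices whose marks hit the modified block of $e$. The lists for $e$ and $f$ agree up to and including time $\tau^*$, and are disjoint afterwards.

(iii) The same edges survive in both fragmentations, and a contraction disconnects nothing. Hence $B_e(t)\subset B_e^*(t)$, and every mark that hits the first block hits the second. $\square$

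### 2.2. Coding the trees $\mathcal T_n$ and $\mathcal T$

List the vertices of $\mathcal T_n$ in depth-first order as $v_0,\dots,v_n$, and write $|v|$ for the height of $v$. The Łukasiewicz path is $W_j=\sum_{i<j}(\deg v_i-1)$. For $u\in[0,1]$, with the convention $|v_{n+1}|=0$, set
$$X^{(n)}_u=\frac1{a_n}W_{\lfloor(n+1)u\rfloor},\qquad H^{(n)}_u=\frac{a_n}n\,|v_{\lfloor(n+1)u\rfloor}|.$$

**Theorem 2.3** (Duquesne [8, Theorem 3.1 and its proof from Proposition 4.3]). *There is a sequence $(a_n)$, regularly varying with index $1/\alpha$, such that $(X^{(n)},H^{(n)})$ converges in distribution to $(X,H)$ for the Skorokhod topology.*

Any two sequences satisfying (3) are asymptotically equivalent, since they normalize the height of a uniform vertex to the same law on $(0,\infty)$. So we may use the sequence of Theorem 2.3. Note that $a_n/n\to0$ and $n/a_n^2\to0$.

The jumps of $X$ have distinct sizes almost surely. For a jump time $s$, put
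$$\phi_s(u)=\mathbf 1_{\{u\ge s\}}\Big(\inf_{[s,u]}X-X_{s-}\Big)^+.$$
As in [6, Section 2.2], this gives the position of $p(u)$ among the subtrees above $p(s)$. These subtrees are coded by the excursions of $X$ above its running infimum, between time $s$ and the return to level $X_{s-}$. We use this description in the following form.

**Proposition 2.4** ([16, Proposition 2]; see also [9, Section 4]). *Almost surely, $p$ maps the jump times of $X$ bijectively onto the branching points of $\mathcal T$, and $L(p(s))=\Delta X_s$. For a jump time $s$, two points $p(u),p(u')$ other than $p(s)$ lie in the same component of $\mathcal T\setminus\{p(s)\}$ if and only if $\phi_s(u)=\phi_s(u')$.*

The component of the root corresponds to the value $0$. The discrete analogue of $\phi_s$ is
$$\Phi_{v_i}(v_j)=\mathbf 1_{\{j>i\}}\Big(\min_{i<l\le j}W_l-W_i+1\Big)^+.$$
It equals $r$ if $v_j$ is in the subtree of the $r$th child of $v_i$, counted from the right. It equals $0$ if $v_j$ is not a strict descendant of $v_i$.

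## 3. Proof of Theorem 1.1

We build everything on one probability space. By Skorokhod's representation theorem, assume that the convergence in Theorem 2.3 is almost sure.

List the branching points of $\mathcal T$ by decreasing width as $b_k=p(s_k)$, $k\ge1$. List the vertices of $\mathcal T_n$ by nonincreasing degree as $b_{n,k}$, breaking ties in depth-first order. Skorokhod convergence matches the $k$th largest jumps. Hence the depth-first index of $b_{n,k}$, divided by $n$, tends to $s_k$, and
$$\frac{\deg b_{n,k}}{a_n}\to L(b_k),\qquad \frac1{a_n}\Phi_{b_{n,k}}(v_{j_n})\to\phi_{s_k}(u)\tag{4}$$
whenever $j_n/n$ tends to a continuity point $u$ of $X$. Also, $H^{(n)}\to H$ uniformly, so
$$\frac{a_n}n\,d_n(v_{j_n},v_{j'_n})\to d(p(u),p(u'))\quad\text{whenever } j_n/n\to u,\ j_n'/n\to u'.\tag{5}$$

Take independent standard exponential variables $E_k$. Mark $b_k$ at time $E_k/L(b_k)$, and mark $b_{n,k}$ at time $a_nE_k/\deg b_{n,k}$, so that the time scale is $a=a_n$. Choose the contracted edges independently.

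Finally, take independent uniform variables $U_i$ on $[0,1]$. Let $\xi(i)=p(U_i)$, and let $\xi_n(i)$ be the edge between $v_{\lceil nU_i\rceil}$ and its parent. We abbreviate
$$\tau(i,j)=\tau(\xi(i),\xi(j)),\quad \ell_i=\ell_{\xi(i)},\quad\tau_n(i,j)=\tau(\xi_n(i),\xi_n(j)),\quad N_{n,i}=N_{\xi_n(i)},$$
and similarly with stars and bars.

The sampled edges are uniform given the tree and its fragmentations. Proposition 2.1 therefore gives
$$\big(\mathcal T_n^*,(\xi_n(i))_{i\ge1}\big)\overset{(d)}=\big(\mathcal T_n,(\xi_n(i))_{i\ge1}\big).\tag{6}$$
Let $D_n$ be $a_n/n$ times the matrix of distances in $\mathcal T_n$ between the root and the vertices $\xi_n(i)^-$. Define $D_n^*$ likewise in $\mathcal T_n^*$, and let $D$ be the matrix of distances between $\rho$ and the points $\xi(i)$. By (5) and (6),
$$D_n\to D\ \text{ a.s., entry by entry,}\qquad\text{and}\qquad D_n^*\overset{(d)}=D_n.\tag{7}$$

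### 3.1. Convergence of the separation times

**Lemma 3.1.** *For distinct $i,j\ge1$, the time $\tau(i,j)$ is almost surely finite, and both $\tau_n(i,j)$ and $\tau_n^*(i,j)$ converge to it in probability.*

*Proof.* We drop $i,j$ from the notation. Call the sampled points $x,y$ and the sampled edges $e,f$, and let $P_n=[\![e^-,f^-]\!]$ in $\mathcal T_n$. Almost surely $x$ and $y$ are distinct leaves and $x\wedge y$ is a branching point, so $\tau<\infty$.

*Step 1: the vertices of largest degree.* Fix $k$. We claim that almost surely, for $n$ large,
$$b_{n,k}\in P_n\iff b_k\in[\![x,y]\!].$$
If $b_k\notin[\![x,y]\!]$, then $d(x,b_k)+d(b_k,y)>d(x,y)$, and (5) gives the claim. If $b_k\in[\![x,y]\!]$, then $\phi_{s_k}(U_i)\ne\phi_{s_k}(U_j)$ by Proposition 2.4. By (4), $\Phi_{b_{n,k}}$ eventually takes different values at $e^+$ and $f^+$. These two vertices eventually differ from $b_{n,k}$, so $b_{n,k}$ separates them and lies on $P_n$.

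When $b_k=x\wedge y$, the two values are also positive, so eventually $b_{n,k}=e^-\wedge f^-$. Thus
$$\deg(e^-\wedge f^-)/a_n\to L(x\wedge y)>0\quad\text{a.s.}\tag{8}$$

Define $\tau_n^K$ and $\tau^K$ like $\tau_n$ and $\tau$, but using only the marks of index $k\le K$. The claim and (4) give $\tau_n^K\to\tau^K$ almost surely in $[0,\infty]$. Moreover $\tau^K\downarrow\tau$ as $K\to\infty$. Since $\tau_n\le\tau_n^K$, the sequence $(\tau_n)$ is tight.

*Step 2: the two separation times agree.* Let $w_n\in P_n$ be the vertex marked at time $\tau_n$. Before that time, $e$ and $f$ share a block in both fragmentations. If $w_n$ is an endpoint of $P_n$, then $e$ or $f$ disappears at time $\tau_n$. Otherwise $w_n$ has a child edge in $P_n$. So $\tau_n^*=\tau_n$ unless an edge of $P_n$ is contracted at time $\tau_n$.

A given edge is contracted by time $t$ with probability at most $t/a_n$. Hence
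$$\mathbb P(\tau_n^*\ne\tau_n,\ \tau_n\le t\mid\mathcal T_n,e,f)\le\frac{t\,d_n(e^-,f^-)}{a_n}=\frac{tn}{a_n^2}D_n(i,j)\to0\quad\text{a.s.}$$
By bounded convergence and tightness, $\mathbb P(\tau_n^*\neq\tau_n)\to0$.

*Step 3: the other vertices do not matter.* By Lemma 2.2(ii) and (6), the degree of the vertex marked at time $\tau_n^*$ has the law of $\deg(e^-\wedge f^-)$, the ancestor being taken in $\mathcal T_n$. By Step 2 and (8), $\deg w_n/a_n$ converges in distribution to $L(x\wedge y)$.

If $\tau_n\ne\tau_n^K$, then $\deg w_n\le\deg b_{n,K}$. So for every $\varepsilon>0$,
$$\limsup_n\mathbb P(\tau_n\ne\tau_n^K)\le\mathbb P(L(x\wedge y)\le\varepsilon)+\mathbb P(L(b_K)\ge\varepsilon).$$
The right-hand side tends to $0$ as $K\to\infty$ and then $\varepsilon\to0$. With Step 1, this gives $\tau_n\to\tau$ in probability. Step 2 gives the same for $\tau_n^*$. $\square$

In particular,
$$\lim_{t\to\infty}\limsup_n\mathbb P(\tau_n^*(1,2)>t)=0.\tag{9}$$

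### 3.2. Convergence of the numbers of cuts

**Lemma 3.2.** *For each $i\ge1$, we have $\ell_i(\infty)<\infty$ almost surely, and*
$$\sup_{t\in[0,\infty]}\Big|\frac{a_n}nN_{n,i}(t)-\ell_i(t)\Big|\to0\quad\text{in probability.}$$
*The same holds with $N^*_{n,i}$ in place of $N_{n,i}$.*

*Proof.* Take $i=1$.

*Step 1: finite times.* We use the martingale of Bertoin and Miermont [4], which also appears in [7]. Fix $t<\infty$. A block with $r$ edges is hit at rate $r/a_n$. So the counting process $N_{n,1}$ has compensator $(n/a_n)\Lambda_n$, where
$$\Lambda_n(t)=\frac1n\int_0^t|B_{\xi_n(1)}(s)|\,ds=\frac1n\sum_f\min\big(\tau(\xi_n(1),f),t\big)\le t.$$
The second moment of the compensated process equals the mean of the compensator. Therefore
$$\mathbb E\Big[\Big(\frac{a_n}nN_{n,1}(t)-\Lambda_n(t)\Big)^2\Big]\le\frac{a_n}n\,t\to0.$$

Given the fragmentation and $\xi_n(1)$, the variables $\min(\tau_n(1,j),t)$, $j\ge2$, are i.i.d. with mean $\Lambda_n(t)$. The average of $m$ of them is thus within $t/\sqrt m$ of $\Lambda_n(t)$ in $L^2$. By (1), the same holds for $\min(\tau(1,j),t)$ and $\ell_1(t)$. For fixed $m$, the averages converge by Lemma 3.1. Hence $\frac{a_n}nN_{n,1}(t)\to\ell_1(t)$ in probability. The argument applies unchanged to $N^*_{n,1}$.

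*Step 2: late cuts.* Let $R_n(t)=\frac{a_n}n\bar N^*_{n,1}(t)$. By Lemma 2.2(iii), it bounds the rescaled number of cuts after time $t$ in both fragmentations. By Lemma 2.2(ii), $R_n(t)\le D_n^*(1,j)$ as soon as $\tau_n^*(1,j)\le t$. So for every $m\ge2$ and $\varepsilon>0$,
$$\mathbb P(R_n(t)\ge\varepsilon)\le m\,\mathbb P(\tau_n^*(1,2)>t)+\mathbb P\Big(\min_{2\le j\le m}D_n^*(1,j)\ge\varepsilon\Big).$$
By (7), the upper limit in $n$ of the last term is at most $\mathbb P(\min_{2\le j\le m}D(1,j)\ge\varepsilon)$. This tends to $0$ as $m\to\infty$, because $\xi(1)$ lies in the support of $\mu$. (This is Aldous's leaf-tightness property [3].) With (9), we obtain
$$\lim_{t\to\infty}\limsup_n\mathbb P(R_n(t)\ge\varepsilon)=0.\tag{10}$$

For $t<t'<\infty$, Step 1 gives
$$\mathbb P(\ell_1(t')-\ell_1(t)>\varepsilon)\le\limsup_n\mathbb P(R_n(t)\ge\varepsilon).$$
Letting $t'\to\infty$ and then $t\to\infty$ shows that $\ell_1(\infty)<\infty$ almost surely. Then (10) extends both convergences of Step 1 to $t=\infty$. They are uniform because the processes are nondecreasing and $\ell_1$ is continuous on $[0,\infty]$. $\square$

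### 3.3. Identity in law and weak convergence

Let $D_n^{\rm cut}$ be $a_n/n$ times the matrix of distances in $\mathrm{Cut_v}(\mathcal T_n)$ between the root and the leaves $\xi_n(i)$. Insert Lemmas 3.1 and 3.2 into the formulas of Lemma 2.2(i) and (ii), and compare with (2). Entry by entry, we get
$$D_n^{\rm cut}\to D^{\rm cut}\quad\text{and}\quad D_n^*\to D^{\rm cut}\quad\text{in probability.}\tag{11}$$

The second limit and (7) show that $D^{\rm cut}$ has the law of $D$. Consider the finite spaces $(\{\xi(0),\dots,\xi(m)\},\delta)$, pointed at $\xi(0)$ and carrying the empirical measure of $\xi(1),\dots,\xi(m)$. This sequence has the law of the corresponding sequence of samples of $\mathcal T$, which converges almost surely to $\mathcal T$ in $\mathbb M$. So it converges almost surely to a space with the law of $\mathcal T$. Given $\mathcal T$ and the marks, the law of large numbers for $U$-statistics shows that the distance matrix of this limit has the conditional law of $D^{\rm cut}$. Thus $\mathrm{Cut_v}(\mathcal T)$ exists and has the law of $\mathcal T$.

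The first limit in (11) and (7) give $(D_n,D_n^{\rm cut})\to(D,D^{\rm cut})$ in probability. This remains true if $D_n$ is computed from the uniform non-root vertices $\xi_n(i)^+$. Each coordinate in Theorem 1.1 therefore converges in distribution, and the pairs are tight.

Now keep the root and the even indices in the first matrix, and the root and the odd indices in the second. This gives conditionally independent samples of the two spaces. The joint law of two such matrices determines the law of a pair in $\mathbb M\times\mathbb M$. Hence every subsequential limit has the law of $(\mathcal T,\mathrm{Cut_v}(\mathcal T))$, and Theorem 1.1 is proved. $\square$

## 4. The finite variance case

We prove Theorem 1.2. Take $a_n=\sigma\sqrt n$ and $c=1+\sigma^{-2}$, and let $D,\tau,\ell_i,D^{\rm cut}$ refer to $\mathcal T^{\rm br}$. Only Lemma 3.1 needs to be replaced.

The convergence in Theorem 2.3 now holds with $X$ the normalized Brownian excursion and $H=2X$ [8]. Hence
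$$\max_j\Big|W_j-\frac{\sigma^2}2|v_j|\Big|=o(a_n)\quad\text{in probability.}$$
The quantity $W_j$ counts the children of strict ancestors of $v_j$ that lie to the right of its ancestral line. As in [7, Section 4], we count those on the left using the mirror image of $\mathcal T_n$, which has the same law. Add the two counts and take differences along ancestral lines. Uniformly over paths $P$ of $\mathcal T_n$, with $|P|$ the length of $P$, we get in probability
$$\sum_{v\in P}\frac{\deg v-1}{a_n}=\frac{a_n}n|P|+o(1),\qquad\sum_{v\in P}\frac{\deg v}{a_n}=c\,\frac{a_n}n|P|+o(1).\tag{12}$$

Consider the subtree spanned by the root and $\xi_n(1)^-,\dots,\xi_n(m)^-$. Split it into these vertices, its branching vertices, and the open paths between them. The first marks on the pieces occur at independent exponential times. By (12), their rates are $c$ times the rescaled lengths, up to $o(1)$. Each $\tau_n(i,j)$ is the minimum of these times over the pieces between the two sampled vertices. Thus, in the finite-dimensional sense,
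$$\big(D_n,(\tau_n(i,j))_{i\ne j}\big)\xrightarrow{(d)}\big(D,(\tau(i,j)/c)_{i\ne j}\big).\tag{13}$$

Next we check (9). Let $P_n=[\![\xi_n(1)^-,\xi_n(2)^-]\!]$. In the modified fragmentation, each interior vertex $v$ of $P_n$ independently deletes an edge of $P_n$ by time $t$ with probability at least
$$\Big(1-\frac1{\deg v}\Big)\big(1-e^{-t\deg v/a_n}\big).$$
This is at least $t(\deg v-1)/(2a_n)$ when $t\deg v\le a_n$. By (12), that condition holds for all $v$ with probability tending to $1$, and
$$\limsup_n\mathbb P(\tau_n^*(1,2)>t)\le\mathbb E\big[e^{-tD(1,2)/2}\big].$$
This proves (9).

Use Skorokhod's theorem to make (13) almost sure, and sample the rest of each model from its conditional law given these arrays. The proof of Lemma 3.2 for $N_{n,i}$ uses only (7), (9) and the convergence of the times $\tau_n(i,j)$. It now gives the limit $t\mapsto\ell_i(ct)/c$. By Lemma 2.2(i), $cD_n^{\rm cut}\to D^{\rm cut}$ in probability. Joint convergence follows as in Section 3.3, and $ca_n/n=(\sigma+1/\sigma)/\sqrt n$. $\square$

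## 5. Gromov–Hausdorff–Prokhorov convergence

We prove Theorem 1.3, treating both cases together. Call a family of nonnegative random variables $Z_{n,m}$ *negligible* if $\lim_m\limsup_n\mathbb P(Z_{n,m}>\varepsilon)=0$ for every $\varepsilon>0$. Let $\mathcal R_{n,m}$ be the subtree of $\mathrm{Cut_v}(\mathcal T_n)$ spanned by the root and $\xi_n(1),\dots,\xi_n(m)$.

**Lemma 5.1.** *The variables $\frac{a_n}n\max_e\delta_{\mathcal T_n}(e,\mathcal R_{n,m})$ are negligible.*

*Proof.* Fix $t>\varepsilon>0$ and put $\eta=\varepsilon/(4t)$. Call a block *large* if it has more than $\eta n$ edges. Blocks are nested or disjoint, so there are at most $1/\eta$ minimal large blocks. With probability at least $1-(1-\eta)^m/\eta$, each of them contains a sampled edge, and then every large block is a node of $\mathcal R_{n,m}$.

Let $s_e$ be the first time at which the block of $e$ is not large. On the above event, Lemma 2.2 gives
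$$\delta_{\mathcal T_n}(e,\mathcal R_{n,m})\le1+\big[N_e(s_e+t)-N_e(s_e)\big]+\bar N^*_e(t).$$
After time $s_e$, hits occur at rate at most $\eta n/a_n$. The bracket is therefore stochastically dominated by a Poisson variable of mean $\varepsilon n/(4a_n)$. By the exponential Markov inequality, the probability that it exceeds $\varepsilon n/a_n$ for some $e$ is at most $n\exp(-\varepsilon n/(2a_n))$, which tends to $0$.

The last term is at most the height of the subtree of $\mathcal T_n^*$ with edge set $B_e^*(t)$. This subtree consists of a vertex and all its descendants, so it occupies an interval in depth-first order. Let $M_n(t)=\max_e|B_e^*(t)|/n$. Then $\frac{a_n}n\max_e\bar N_e^*(t)$ is at most the largest oscillation of the rescaled height function of $\mathcal T_n^*$ over intervals of length $M_n(t)$.

By Proposition 2.1 and Theorem 2.3, that function converges in distribution to the continuous process $H$. Also $\mathbb E[M_n(t)^2]\le\mathbb P(\tau_n^*(1,2)>t)$. So (9) gives
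$$\lim_{t\to\infty}\limsup_n\mathbb P\Big(\frac{a_n}n\max_e\bar N_e^*(t)>\varepsilon\Big)=0.$$
We conclude by letting $n$, then $m$, then $t$ tend to infinity. $\square$

*Proof of Theorem 1.3.* Let $Y_{n,m}$ consist of the root and the first $m$ sampled leaves of the rescaled cut-tree, with the empirical measure of these leaves. Up to the length of one edge, its Hausdorff distance to the rescaled $\mathcal R_{n,m}$ is a continuous function of the distance matrix. This distance is therefore negligible, because the limit tree is compact and its measure has full support. Every internal node of the cut-tree is adjacent to a leaf. With Lemma 5.1, it follows that the Hausdorff distance from $Y_{n,m}$ to the whole rescaled cut-tree is negligible.

In particular, the covering numbers of the rescaled cut-trees are tight. In a space covered by $k$ balls of radius $\varepsilon$, the expected Prokhorov distance between a probability measure and the empirical measure of $m$ samples is at most $2\varepsilon+k/\sqrt m$. So the Gromov–Hausdorff–Prokhorov distance from $Y_{n,m}$ to the rescaled cut-tree is negligible too.

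The same approximation by samples holds for the rescaled $\mathcal T_n$, by convergence of the height functions, and for the two limit trees. For fixed $m$, the two sampled spaces converge jointly in distribution, because their distance matrices do. Letting $m\to\infty$ proves the theorem. $\square$
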